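\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\def\tr{{\rm Tr}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\frh{{\mathfrak h}}
\def\frH{{\mathfrak H}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\epsilon}
\def\wt{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt

\title[GP hierarchies beyond positive data]
{Global well-posedness for Gross-Pitaevskii hierarchies beyond positive semidefinite data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study energy subcritical cubic and quintic Gross-Pitaevskii (GP) hierarchies on $\R^d$ in the trace class energy space, without assuming positivity. We prove unconditional local well-posedness for arbitrary data. Whenever all normalized factorized solutions are global, we prove global well-posedness for admissible data obeying a subexponential growth condition. We also show that a bound $a_k$ on the trace of the negative part of the $k$-th marginal guarantees global existence if and only if the nondecreasing sequence $(a_k)$ is bounded. In particular, defocusing GP hierarchies have solutions that blow up.
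\end{abstract}

\maketitle

\section{Introduction}

The derivation of nonlinear dispersive equations from many body quantum dynamics leads to infinite linear systems of PDEs, whose Cauchy theory has become a subject of its own. This paper concerns the role of positivity in that theory.

\subsection{The GP hierarchy and Bose gases}
The GP hierarchy governs the limits of the marginal density matrices of $N$ bosons with short range interactions as $N\to\infty$. Its factorized solutions correspond to solutions of the nonlinear Schr\"odinger equation (NLS). Erd\H{o}s, Schlein and Yau \cite{esy} derived the cubic NLS on $\R^3$ by proving uniqueness of nonnegative solutions in a trace class energy space $\frH^1$. Klainerman and Machedon \cite{km} proved uniqueness in Hilbert-Schmidt spaces under a space-time bound.

\subsection{Earlier work on the Cauchy problem}
Local well-posedness in Hilbert-Schmidt spaces is due to Chen and Pavlovi\'c \cite{cp1}; see also \cite{zc}. In \cite{cp}, they introduced conserved higher order energy functionals. They deduced global well-posedness for admissible data in $\frH^1$, \emph{provided that the solution remains positive semidefinite} \cite[Theorem 3.5]{cp}. That theorem covers defocusing energy subcritical hierarchies, and focusing $L^2$-subcritical ones with small coupling. Local well-posedness in $\frH^1$ itself is mentioned there as an open problem.

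By the quantum de Finetti theorem, positive admissible data are mixtures of factorized states. For such mixtures, Chen, Hainzl, Pavlovi\'c and Seiringer \cite{chps1,chps2} proved unconditional uniqueness and scattering, and Chen and Taliaferro \cite{ct} proved that positivity persists and deduced global well-posedness. Ammari, Liard and Rouffort \cite{alr} reduced existence and uniqueness to the same questions for the NLS. The energy critical case is treated in \cite{ch,chs}. All of these results concern positive mixtures.

\subsection{Main results of this paper}
\begin{enumerate}
\item We prove local well-posedness in $\frH^1$ with no assumption of positivity, admissibility or space-time bounds.
\item We prove global well-posedness for a class of sign-indefinite data whose trace norms may grow subexponentially. This holds for every coupling for which normalized factorized solutions are global.
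\item We determine exactly which bounds on the traces of the negative parts can replace positivity. We also show that the subexponential condition in (2) is optimal on the exponential scale, away from the $L^2$-critical exponent.
\end{enumerate}

We work with polynomials measured by the operator norms of their kernels, as in the Wick calculus of Ammari and Nier \cite{an}. Expansions in such norms were used for the Coulomb interaction in \cite{fks}. To reach the delta interaction, we combine a normal form in the sense of Shatah \cite{sh} with Bourgain's spaces \cite{bo}. In the global argument, positivity of the solution is replaced by a $C^*$-inequality, related to the mean field algebra of Raggio and Werner \cite{rw}.

\section{Definition of the model}

\subsection{The spaces of marginals}
We consider sequences $\Gamma=(\gamma^{(k)})_{k\ge1}$ of trace class operators on the bosonic spaces $L^2_{sym}(\R^{dk})$, with no sign condition. Let $S=(1-\Delta)^{1/2}$, and let $S^{(n,\alpha)}$ act on a kernel by $S^\alpha$ in each of $x_1,\dots,x_n,x_1',\dots,x_n'$. As in \cite{cp}, for $0<\xi<1$,
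\[
\|\gamma^{(k)}\|_{\frh^\alpha}=\tr|S^{(k,\alpha)}\gamma^{(k)}|,\qquad
\|\Gamma\|_{\frH^1_\xi}=\sum_{k\ge1}\xi^k\|\gamma^{(k)}\|_{\frh^1},\qquad
\frH^1=\bigcup_\xi\frH^1_\xi .
\]
We call $\Gamma$ \emph{admissible} if $\tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$ for all $k$, and \emph{normalized} if in addition every $\gamma^{(k)}$ is hermitian with trace one. We write $\Gamma_\phi=(|\phi\ra\la\phi|^{\otimes k})_k$ and $\Sigma=\{\phi\in H^1:\|\phi\|_{L^2}=1\}$.

\subsection{The GP hierarchy}
Throughout, $\mu\in\R\setminus\{0\}$, and $p=2q\in\{2,4\}$ is energy subcritical. That is, $d\le2$ or $(d,p)=(3,2)$. By \cite[Theorem 5.1]{cp}, the restriction $Df(x)=f(x,\dots,x)$ is a bounded map
\begin{equation}\label{sob}
D:(H^s)^{\otimes(q+1)}\to L^2\qquad\text{for } s>\tfrac34 .
\end{equation}
All tensor products are Hilbert tensor products. The $p$-GP hierarchy is
\begin{equation}\label{gp}
i\partial_t\gamma^{(k)}=\sum_{j=1}^k[-\Delta_{x_j},\gamma^{(k)}]
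+\mu\sum_{j=1}^k\tr_{k+1,\dots,k+q}\Big[\prod_{l=1}^q\delta(x_j-x_{k+l}),\gamma^{(k+q)}\Big].
\end{equation}
The product of delta functions is $D^*D$, so the right side lies in $\frh^{-1}$ when $\Gamma\in\frH^1$. A \emph{solution} is a componentwise weak-$*$ continuous curve that is bounded in some $\frH^1_\xi$ on each compact interval and satisfies the time integral of \eqref{gp} in $\frh^{-1}$.

If $u\in C_tH^1$ solves
\begin{equation}\label{nls}
i\partial_tu+\Delta u=\mu|u|^pu ,
\end{equation}
then $\Gamma_{u(t)}$ is a solution. Such $u$ is determined by $u(0)$, and it conserves the mass and
\[
\cE(\phi)=\|\phi\|_{H^1}^2+\tfrac{\mu}{q+1}\|\phi^{q+1}\|_{L^2}^2;
\]
see \cite{caz}. For the global results we assume that, for some $0<\theta_0<1$ and $C_0>0$,
\begin{equation}\label{H}
w(f):=\theta_0\|\nabla f\|_{L^2}^2+C_0\|f\|_{L^2}^2+\tfrac{\mu}{q+1}\|f^{q+1}\|_{L^2}^2\ge0
\quad\text{if }\|f\|_{L^2}\le1 .
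\end{equation}
By the sharp Gagliardo-Nirenberg inequality \cite{we}, this means that $\mu>0$, or $p<\frac4d$, or $p=\frac4d$ and $|\mu|<\|\varphi_*\|_{L^2}^p$. Here $\varphi_*$ is the ground state of $\Delta\varphi-\varphi+\varphi^{p+1}=0$. The condition is necessary, since in all other cases \eqref{nls} has blowup solutions of mass one \cite{caz}.

\section{Statement of the main theorems}

\begin{theorem}\label{lwp}
Let $0<\xi<\xi'<1$. There are $T,C>0$ such that every $\Gamma_0\in\frH^1_{\xi'}$ has a solution $\Gamma\in C([-T,T];\frH^1_\xi)$ with $\|\Gamma(t)\|_{\frH^1_\xi}\le C\|\Gamma_0\|_{\frH^1_{\xi'}}$. On any interval containing $0$, there is at most one solution with given data. Admissibility and hermiticity are preserved, and the higher order energy functionals are conserved.
\end{theorem}

Our main result replaces positivity by a growth condition on the data.

\begin{theorem}\label{gwp}
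Assume \eqref{H}. Let $\Gamma_0$ be admissible, and suppose that
\begin{equation}\label{star}
\tr|S^{(n,1)}\gamma_0^{(k)}|\le a_kR^n\qquad(k\ge1,\ 0\le n\le k),
\end{equation}
where $R\ge1$ and $\limsup a_k^{1/k}\le1$. Then the solution is global. It belongs to $C(\R;\frH^1_\xi)$, where $\xi>0$ depends only on $R,d,p,\mu$.
\end{theorem}

For positive admissible data, the left side of \eqref{star} does not depend on $k$. Hence all such data in $\frH^1$ are covered, with constant $a_k$. If $\phi_\sigma$ is a smooth curve in $\Sigma$, then $\Gamma_{\phi_0}+\partial_\sigma^j\Gamma_{\phi_\sigma}|_{\sigma=0}$ is covered, with $a_k=Ck^j$. Already for $j=1$ and $0\ne\partial_\sigma\phi_0\perp\phi_0$, its trace norms grow like $\sqrt k$, so it is not even a signed mixture of the states $\Gamma_\phi$, $\phi\in\Sigma$.

The next theorem shows that the derivatives in \eqref{star} cannot be omitted. It also shows that \cite[Theorem 3.5]{cp} fails if positivity is simply dropped.

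\begin{theorem}\label{iff}
Assume \eqref{H}, and let $(a_k)$ be positive and nondecreasing. The following are equivalent.
\begin{itemize}
\item Every normalized $\Gamma_0\in\frH^1$ whose negative parts satisfy $\tr(\gamma_0^{(k)})_-\le a_k$ for all $k$ has a global solution.
\item The sequence $(a_k)$ is bounded.
\end{itemize}
In the bounded case, each of these solutions is bounded in some $\frH^1_\xi$, uniformly in time.
\end{theorem}

\begin{theorem}\label{sharp}
Assume \eqref{H}, and let $\e>0$. If $p=\frac4d$, assume also that $e^\e>1+2|\mu|^{-d/2}\|\varphi_*\|_{L^2}^2$. Then there is a normalized $\Gamma_0$, satisfying \eqref{star} with $a_k=e^{\e k}$ and some $R$, whose solution blows up in finite time.
\end{theorem}

By Theorem \ref{lwp}, at a blowup time $\|\Gamma(t)\|_{\frH^1_\xi}\to\infty$ for every $\xi$. We do not decide whether small exponential growth is allowed in \eqref{star} when $p=\frac4d$.

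\section{Polynomials with bounded kernels}

Let $E,X,Y$ be Hilbert spaces. A \emph{monomial} of bidegree $(m,n)$ on $E$ is a map $F:E\to\mathcal B(X,Y)$ of the form
\[
F(\phi)=(1_Y\otimes\la\phi^{\otimes n}|)\,\wt F\,(1_X\otimes|\phi^{\otimes m}\ra),
\qquad \wt F\in\mathcal B(X\otimes E^{\otimes m},Y\otimes E^{\otimes n}).
\]
Its \emph{charge} is $m-n$. By polarization, $F$ determines the compression of $\wt F$ to the symmetric subspaces. We take this compression as its \emph{kernel}. Vector valued monomials correspond to $X=\C$. A \emph{polynomial} is a finite sum of monomials. For a formal series $F=\sum F_{m,n}$, let
\[
\|F\|_\rho=\sum\rho^{m+n}\|\wt F_{m,n}\| .
\]
The pointwise product of two monomials is represented by $(\wt F\otimes1)(\wt G\otimes1)$, where the two factors act on different copies of $E$. The pointwise adjoint has kernel $\wt F^*$. Therefore
\begin{equation}\label{rules}
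\|FG\|_\rho\le\|F\|_\rho\|G\|_\rho,\qquad \|F^*\|_\rho=\|F\otimes1\|_\rho=\|F\|_\rho .
\end{equation}
In particular, every linear estimate on a Hilbert tensor product applies to vector valued series. Complex conjugation of an $L^2$-valued series, on the other hand, is not a bounded operation. If $F$ is a monomial of total degree $l$, and $G,g$ are $E$-valued series, then \eqref{rules} gives
\begin{equation}\label{comp}
\|F\circ G\|_\rho\le\|\wt F\|\|G\|_\rho^l,\qquad
\|dF(G)[g]\|_\rho\le l\|\wt F\|\|G\|_\rho^{l-1}\|g\|_\rho .
\end{equation}

For a scalar monomial $Q(\phi)=\la(S\phi)^{\otimes k},A(S\phi)^{\otimes k}\ra$ on $H^1$, put
\[
\la Q\ra_\Gamma=\tr(A\,S^{(k,1)}\gamma^{(k)}).
\]
Monomials of nonzero charge are given expectation zero. Then $\|\gamma^{(k)}\|_{\frh^1}$ is the supremum of $|\la Q\ra_\Gamma|$ over $\|A\|\le1$, and compact $A$ suffice. For admissible $\Gamma$, the higher order energy functionals of \cite{cp} equal $\la(\cE/2)^m\ra_\Gamma$. We use this as their definition in general.

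Let $\Pi_K$ be the orthogonal projection to frequencies $|\zeta|\le K$. A polynomial $F$ is \emph{band limited} if $F=F\circ\Pi_K$ for some $K$. Testing \eqref{gp} against a band limited $Q$ gives
\begin{equation}\label{weak}
\begin{gathered}
\partial_t\la Q\ra_{\Gamma(t)}=\la\cL_0Q+\cL_1Q\ra_{\Gamma(t)},\\
\cL_0Q=dQ(\phi)[i\Delta\phi],\qquad \cL_1Q=dQ(\phi)[-i\mu|\phi|^p\phi].
\end{gathered}
\end{equation}

We will use the weak quantum de Finetti theorem \cite{an,lnr} twice. It states the following. Suppose that the $k$-particle marginals of a sequence of bosonic states, with particle numbers tending to infinity, converge weak-$*$ for every $k$. Then the limits are $\int|\phi\ra\la\phi|^{\otimes k}d\nu$, for a phase invariant probability measure $\nu$ on the closed unit ball of $L^2$.

\section{Kernel estimates for the NLS flow}

Picard iteration gives a formal solution $u=\sum_{n\ge0}u^{[n]}$ of \eqref{nls} with datum $\phi$. Here $u^{[0]}=e^{it\Delta}\phi$, and $u^{[n]}$ has bidegree $(nq+1,nq)$.

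\begin{proposition}\label{flow}
There is $s\in(\frac34,1)$ with the following property. For all $\rho,\delta>0$ there is $T=T(\rho,\delta)>0$ such that $u^{[n]}(t)$, for $n\ge1$ and $|t|\le T$, is an $H^1$-valued monomial on $H^s$, and
\[
\sum_{n\ge1}\rho^{np+1}\sup_{|t|\le T}\|\wt u^{[n]}(t)\|\le\delta .
\]
\end{proposition}

Thus, for $\|\phi\|_{H^1}\le\rho$, the series converges in $C_tH^1$ to the solution of \eqref{nls}. We write this solution as
\begin{equation}\label{Phi}
\Phi_t(\phi)=e^{it\Delta}\phi+\cR_t(\phi),\qquad \|\Phi_t\|_\rho\le\rho+\delta\ \text{ as a series on }H^1.
\end{equation}

\begin{proof}
Let $\eta>0$ be small, and put $s=1-\eta$, $b=\frac12+\eta$, $b'=\frac12-2\eta$. Let $I=[-T,T]$ with $T\le1$.

Restrict $\phi$ to $E=\Pi_KH^s$, and omit from all norms the terms above some fixed total degree. The inequalities \eqref{rules} remain valid. All remaining kernels have bounded frequency support and are smooth in $t$, so all norms below are finite. It suffices to prove bounds uniform in these two truncations, because the kernels for different $K$ are compressions of one another.

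Every norm of a series in this proof is its $\|\cdot\|_\rho$ norm, with the indicated target space. Suprema over $t\in I$ are taken separately in each bidegree. We write $\|v\|_2$ for the norm in $L^\infty_tL^2_x$. We write $\|v\|_\infty$ for the $L^\infty_t$ norm of the operator of multiplication by $v$ on $L^2$. With $L^2_{t,x}=L^2(I\times\R^d)$, we have
\[
\|\bar v\|_\infty=\|v\|_\infty,\qquad \|g\|_{L^2_{t,x}}\lesssim\|g\|_2,\qquad
\|vg\|_{L^2_{t,x}}\le\|v\|_\infty\|g\|_{L^2_{t,x}}.
\]

\noindent\underline{\em Step 1: Linear estimates.}
Let $X^{\sigma,b}$ be the space with Fourier weight $\la\zeta\ra^\sigma\la\tau+|\zeta|^2\ra^b$. Let $X_I^{\sigma,b}$ be its restriction to $I$; we identify its elements with their extensions of minimal norm. We use $X^{\sigma,b}_I\subset C_tH^\sigma$ and the standard bound \cite[Lemma 2.1]{gtv}
\begin{equation}\label{duh}
\Big\|\int_0^te^{i(t-t')\Delta}F(t')dt'\Big\|_{X_I^{\sigma,b}}\lesssim T^\eta\|1_IF\|_{X^{\sigma,-b'}} .
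\end{equation}
Let $P_N$, $N=1,2,4,\dots$, be smooth Littlewood-Paley projections, and write $v_N=P_Nv$. By Cauchy-Schwarz in frequency,
\begin{equation}\label{bern}
\|f\otimes g\mapsto fP_{\le N}g\|_{L^2\otimes L^2\to L^2}\lesssim N^{d/2}.
\end{equation}
Moreover, with $m=\min(M,N)$ and $n=\max(M,N)$,
\begin{equation}\label{bil}
\|f\otimes g\mapsto f_Mg_N\|_{X^{0,b}\otimes X^{0,b'}\to L^2(\R^{1+d})}\lesssim m\,n^{-\frac12+4\eta}.
\end{equation}
Indeed, by Cauchy-Schwarz and $2b>1$, the square of this norm is at most a constant times
\[
\sup_{\tau,\zeta}\int_{\la\zeta_1\ra\sim M,\ \la\zeta-\zeta_1\ra\sim N}
\la\tau+|\zeta_1|^2+|\zeta-\zeta_1|^2\ra^{-2b'}d\zeta_1 .
\]
Since $d\le3$, the domain has measure $O(m^3)$. The subset on which $|\zeta_1|^2+|\zeta-\zeta_1|^2$ lies in a given unit interval has measure $O(m^2/n)$. To see this, note that for $m\ll n$ the derivative in the direction of $\zeta$ has size $n$, while for $m\sim n$ the subset lies in a spherical shell of measure $O(n)$. Summing over unit intervals bounds the integral by $C(m^2/n)^{2b'}(m^3)^{1-2b'}$. This proves \eqref{bil}.

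\noindent\underline{\em Step 2: The normal form.}
Expand $u^{q+1}\bar u^q$ dyadically. In each term, let $N_1\ge N_2$ be the two largest frequencies of unconjugated factors, and let $N$ be the largest frequency of a conjugated factor. Given a large parameter $N_*$, call the term \emph{nonresonant} if $N\ge16N_1$ and $N>N_*$.

If $\zeta_j$ and $\zeta_j'$ are the frequencies of the copies of $u$ in the unconjugated and conjugated factors, put
\[
\Omega=\sum|\zeta_j|^2-\sum|\zeta_j'|^2-\Big|\sum\zeta_j-\sum\zeta_j'\Big|^2 .
\]
On the support of a nonresonant term, $|\Omega|\sim N^2$. There, $1/\Omega=N^{-2}h(\cdot/N)$ for a fixed $h\in C_c^\infty$.

Let $z$ be the sum of the nonresonant terms with the multiplier $\mu/\Omega$ inserted, and let $y=u-z$. By Fourier inversion of $h$, each term of $z$ is $N^{-2}$ times an integral of products of translated factors, against a measure of bounded total variation. All estimates below are invariant under translations of individual factors, so we suppress the translations.

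By the Leibniz rule, $(i\partial_t+\Delta)y$ is a sum, with bounded coefficients, of:
\begin{itemize}
\item[(I)] the terms of $u^{q+1}\bar u^q$ that are not nonresonant;
\item[(II)] the terms of $z$ with one factor $u_M$ or $\bar u_M$, $M\le N$, replaced by $P_M(u^{q+1}\bar u^q)$ or its conjugate, respectively.
\end{itemize}

Put $\cN=\|u\|_{L^\infty_tH^s}+\|y\|_{X_I^{s,b}}$. We write $A\lessapprox B$ if $A\le C_\eta(1+\cN)^CN_{\max}^{C\eta}B$. Here $N_{\max}$ is the largest dyadic parameter involved, and $C$ is independent of $\eta$. By \eqref{bern},
\[
\|u_M\|_2\lessapprox M^{-1},\qquad \|u_M\|_\infty\lessapprox M^{1/2},\qquad
\text{and }\ \|u_M\|_\infty\lessapprox1\ \text{ if }d\le2 .
\]
Below we display only the factors present in the cubic case. In the quintic case we have $d\le2$, and we bound the additional factors in $\|\cdot\|_\infty$.

A term of $z$ has frequency $O(N)$, and its $\|\cdot\|_\infty$ norm is $\lessapprox N^{-2}N^{3/2}$. The operator $P_{\le CN}\bar u_N$ is the adjoint of $u_NP_{\le CN}$, so its norm is $\lessapprox N^{1/2}$ by \eqref{bern}. Hence the $\|\cdot\|_2$ norm of the term is $\lessapprox N^{-2}N^{1/2}N_1^{-1}N_2^{1/2}$. Summation gives
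\begin{equation}\label{z}
\|z_M\|_\infty\lessapprox M^{-\frac12},\quad \|z_M\|_2\lessapprox M^{-\frac32},\quad
\|z\|_{L^\infty_tH^1}\lesssim N_*^{-\frac14}(1+\cN)^C .
\end{equation}

\noindent\underline{\em Step 3: Products.}
Let $\beta(M,N)$ be the norm of the operator valued series $\psi\mapsto u_MP_N\psi$, acting from $X^{0,b'}$ to $L^2_{t,x}$. We claim that
\begin{equation}\label{beta1}
\beta(M,N)\lessapprox\min\{M^{-\frac12},\ M^2N^{-\frac12},\ M^{-1}N^{\frac32}\}.
\end{equation}
For the first bound, apply \eqref{bil} to $y_M$ and \eqref{z} to $z_M$. For the second, write $u^{q+1}\bar u^q=(\psi\mapsto u^q\psi)^*u^{q+1}$. By \eqref{sob}, this has norm $O(\cN^{p+1})$ in $L^\infty_tH^{-s}$. Thus $\|u_M\|_{X_I^{0,b}}\lessapprox M$ by \eqref{duh}, and \eqref{bil} applies. The third bound follows from \eqref{bern}.

Taking geometric means in \eqref{beta1}, we find
\begin{equation}\label{beta2}
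\beta(M,N)\lessapprox N^{-\frac1{10}},\qquad \beta(M,N)\lessapprox M^{-\frac23}N^{\frac12}.
\end{equation}
Let $N_1\ge N_2$. Then $\|y_{N_1}u_{N_2}\|_{L^2_{t,x}}\lessapprox N_1^{-11/10}$ by \eqref{beta2}. By \eqref{z},
\[
\|z_{N_1}u_{N_2}\|_{L^2_{t,x}}\lessapprox\min\{N_1^{-\frac32}N_2^{\frac12},N_1^{-\frac12}N_2^{-1}\}\le N_1^{-\frac76}.
\]
Consequently,
\begin{equation}\label{prod}
\|u_{N_1}u_{N_2}\|_{L^2_{t,x}}\lessapprox N_1^{-\frac{11}{10}} .
\end{equation}

\noindent\underline{\em Step 4: Closing the estimates.}
Taking adjoints in the definition of $\beta$ gives
\[
\|1_IP_{N_0}(\bar u_Mg)\|_{X^{1,-b'}}\lesssim N_0\,\beta(M,N_0)\|g\|_{L^2_{t,x}} .
\]
The terms of type (I) with all frequencies at most $N_*$ contribute $O(N_*^C(1+\cN)^C)$. The others have $N,N_0\lesssim N_1$. By \eqref{beta1} and \eqref{prod}, each is $\lessapprox N_1^{-1/10}$.

In a term of type (II), write $P_M$ as an integral of translations and expand the new factors dyadically. Let $L_1\ge L_2\ge L_3$ be the largest unconjugated frequencies, and $L_4\ge L_5$ the largest conjugated ones. Since $N_0\lesssim N$, the term is
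\[
\lessapprox N^{-2}N_0\cdot L_4^{-\frac23}N_0^{\frac12}\cdot L_5^{\frac12}L_3^{\frac12}L_1^{-\frac{11}{10}}
\lesssim N^{-\frac12}L_4^{-\frac16}L_1^{-\frac12}.
\]
Each of these bounds gains a fixed power of the largest frequency. For small $\eta$, the sums therefore converge.

Now use the identity
\[
u=e^{it\Delta}\phi+z-e^{it\Delta}z(0)-i\int_0^te^{i(t-t')\Delta}(i\partial_t+\Delta)y\,dt' .
\]
With $\vartheta=C(N_*^{-1/4}+T^\eta N_*^C)$, the bounds \eqref{duh} and \eqref{z} yield
\[
\cN\le C\rho+\vartheta(1+\cN)^C,\qquad \|u-e^{it\Delta}\phi\|_{L^\infty_tH^1}\le\vartheta(1+\cN)^C .
\]
These hold for all $\rho$, and $\cN$ is a polynomial in $\rho$ that vanishes at $0$. Choose $N_*$ large and then $T$ small. A continuity argument in $\rho$ gives $\cN\le C\rho+1$, and the proposition follows.
\end{proof}

\section{Local well-posedness and higher order energy conservation}

\begin{proof}[Proof of Theorem \ref{lwp}]
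\underline{\em Existence.}
Let $\rho=(\xi')^{-1/2}$, choose $\delta$ with $\xi(\rho+\delta)^2<1$, and let $T=T(\rho,\delta)$. Suppose first that $\Gamma_0$ is a finite linear combination of states $\Gamma_\phi$ with $\|\phi\|_{H^1}<\rho$. The same combination of the $\Gamma_{\Phi_t\phi}$ is a solution. For monomials $Q$ of bidegree $(k,k)$, it satisfies
\begin{equation}\label{push}
\la Q\ra_{\Gamma(t)}=\la Q\circ\Phi_t\ra_{\Gamma_0}.
\end{equation}
By \eqref{comp} and \eqref{Phi}, $\|\gamma^{(k)}(t)\|_{\frh^1}\le(\rho+\delta)^{2k}\|\Gamma_0\|_{\frH^1_{\xi'}}$.

Such data are dense in $\frH^1_{\xi'}$. Indeed, a continuous functional has the form $\sum_k\la Q_k\ra_\Gamma$ with $\|\wt Q_k\|\lesssim\rho^{-2k}$. If $\sum_k Q_k(\phi)=0$ for $\|\phi\|_{H^1}<\rho$, then every $Q_k$ vanishes.

Existence, the stated bound and \eqref{push} thus extend to all data. The conservation statements follow from \eqref{push}, since $\cE$ and the mass are invariant under $\Phi_t$. Here admissibility reads $\la Q\,\|\phi\|_{L^2}^2\ra_\Gamma=\la Q\ra_\Gamma$, and hermiticity means that real $Q$ have real expectations.

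\noindent\underline{\em Uniqueness.}
Let $\Gamma$ be a solution, bounded in $\frH^1_\xi$, with $\Gamma(0)=0$. Put $\rho=\xi^{-1/2}$. It suffices to show that $\Gamma(t)=0$ for $|t|\le T(\rho+2,1)$, and then to iterate.

Let $Q(\phi)=|\la f,\phi\ra|^{2k}$, where $f\in L^2$ has bounded frequency support. These monomials determine $\gamma^{(k)}$. We have $dQ(\phi)[h]={\rm Im}\la g(\phi),h\ra_{L^2}$ for an $H^1$-valued monomial $g$. The linearization of \eqref{nls} conserves ${\rm Im}\la h_1,h_2\ra_{L^2}$. Hence
\[
d(Q\circ\Phi_t)(\phi)[h]={\rm Im}\la G(t,\phi),h\ra_{L^2},\qquad
G(t,\phi)=d\Phi_{-t}(\Phi_t\phi)[g(\Phi_t\phi)] .
\]
By \eqref{comp} and \eqref{Phi}, $G(t)$ is an $H^1$-valued series with $\sup_t\|G(t)\|_\rho<\infty$.

Write $Q\circ\Phi_t=\sum_{n\ge0}Q_n(t)$, where $Q_n$ has bidegree $(k+nq,k+nq)$, and let $G_n$ be the corresponding part of $G$. Then
\[
\cL_1Q_n=-\mu\,{\rm Re}\la G_n\phi^q,\phi^{q+1}\ra_{L^2}
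\]
is a monomial on $H^1$, and \eqref{sob} gives
\begin{equation}\label{tail}
\sup_t\sum_n\|\cL_1Q_n(t)\|_\rho<\infty .
\end{equation}
Let a superscript $K$ denote composition with $\Pi_K$. Differentiating the group law gives $\partial_tQ_n^K=\cL_0Q_n^K+(\cL_1Q_{n-1})^K$, with $Q_{-1}=0$. By \eqref{weak},
\[
\la Q_n^K(0)\ra_{\Gamma(t)}=\int_0^t\big\la\cL_1(Q_n^K)(t-t')-(\cL_1Q_{n-1})^K(t-t')\big\ra_{\Gamma(t')}dt' .
\]
The gradient of $Q_n^K$ is $\Pi_KG_n^K$. Thus both $\cL_1(Q_n^K)$ and $(\cL_1Q_n)^K$ have kernels bounded uniformly in $K$ and $t$. Both converge pointwise to $\cL_1Q_n$ as $K\to\infty$. Since factorized states span a dense subspace of $\frh^1$, their expectations converge too.

Let $K\to\infty$ and sum over $n\le N$. Since $Q_n(0)=\delta_{n0}Q$, we obtain
\[
\la Q\ra_{\Gamma(t)}=\int_0^t\la\cL_1Q_N(t-t')\ra_{\Gamma(t')}dt' .
\]
By \eqref{tail} and dominated convergence, the right side tends to zero as $N\to\infty$.
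\end{proof}

\section{A priori energy bounds and global well-posedness}

\subsection{Seminorms adapted to the data}
Let $\Gamma_0$ be as in Theorem \ref{gwp}. A polynomial $F$ on $H^1$ has many finite representations
\begin{equation}\label{rep}
F(\phi)=\sum_i(1\otimes\la\Psi_i'(\phi)|)\,A_i\,(1\otimes|\Psi_i(\phi)\ra),\qquad\phi\in\Sigma .
\end{equation}
Here each $A_i$ is bounded, and $\Psi_i,\Psi_i'$ are tensor products of the $L^2$ vectors $\phi$ and $S\phi$. Suppose that the $i$-th term has $n_i$ such factors in total, of which $j_i$ are $S\phi$. For $\e>0$, define
\[
[F]_\e=\inf\sum_i\|A_i\|e^{\e n_i}R^{j_i},\qquad [F]_0=\lim_{\e\downarrow0}[F]_\e .
\]
These seminorms satisfy \eqref{rules} and \eqref{comp}.

Set $\la1\ra_{\Gamma_0}=\tr\gamma_0^{(1)}$. For scalar $F$, the number $\la F\ra_{\Gamma_0}$ depends only on $F|_\Sigma$. Indeed, we may average $F$ over phases, and then make it homogeneous by multiplying its terms by powers of $\|\phi\|_{L^2}^2$. By admissibility, this does not change the expectation. Hence \eqref{star} implies
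\begin{equation}\label{cont}
|\la F\ra_{\Gamma_0}|\le C_\e[F]_\e\qquad\text{for every }\e>0 .
\end{equation}

For each target space, let $\cA_\e$ be the completion of the polynomials for $[\cdot]_\e$, modulo null elements. There are natural contractions $\cA_\e\to\cA_{\e'}$ for $\e'<\e$. The algebraic operations, $[\cdot]_0$ and $\la\cdot\ra_{\Gamma_0}$ extend compatibly to these spaces. If $[G]_\e<\rho$ and $\|F\|_\rho<\infty$, then $F\circ G$ converges in $\cA_\e$. Identities between series persist under this substitution, by approximation with polynomials.

We call an element of $\cA_\e$ \emph{tame} if it is a limit of band limited polynomials of one fixed charge. Substituting a tame element into a series of fixed charge gives a tame element. The map $\phi\mapsto\phi$ is tame with values in $H^s$, $s<1$, because $[\phi-\Pi_K\phi]_\e\lesssim K^{s-1}$.

In this section, $\|G\|^2=G^*G$ denotes the pointwise squared norm, which is itself a scalar element of $\cA_\e$.

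\subsection{Sums of squares}
The next lemma lets us discard positive terms in the energy, although $\Gamma_0$ has no sign.

\begin{lemma}\label{sos}
If $G_1,\dots,G_l$ are tame and vector valued, then
\[
[G_1]_0^2\le4\,\big[\|G_1\|^2+\dots+\|G_l\|^2\big]_0 .
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that the $G_i$ are polynomials of fixed charges with $G_i=G_i\circ\Pi_K$. Put $Q=\sum\|G_i\|^2$. For a polynomial $F$ on $L^2$, let $[F]_*$ be the infimum of $\sum\|A_i\|$ over the representations \eqref{rep} with no factor $S\phi$. Then $[F]_0\le[F]_*$. We first show that
\begin{equation}\label{cstar}
[G_1]_*^2\le[Q]_*
\end{equation}
for all vector valued polynomials $G_i$ on $L^2$ of fixed charges.

For a scalar polynomial $F$ of charge zero on $L^2$ and large $M$, let $\widehat F_M$ be the unique operator on $L^2_{sym}(\R^{dM})$ with $\la\phi^{\otimes M},\widehat F_M\phi^{\otimes M}\ra=F(\phi)$ on $\Sigma$. For a monomial, it is the compression of $\wt F\otimes1$. Hence $\limsup_M\|\widehat F_M\|\le[F]_*$.

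On $\Sigma$, each $G_i$ is a single monomial, say of bidegree $(m,n)$. Let $V_{i,M}$ be the compression of $\wt G_i\otimes1^{\otimes(M-m)}$ to the symmetric subspaces. It represents $G_i$ on $\Sigma$, so $[G_i]_*\le\|V_{i,M}\|$.

In $V_{i,M}^*V_{i,M}$, write the middle symmetrizer as an average over permutations. All but a fraction $O(1/M)$ of them move the $n$ output slots of $\wt G_i$ to slots disjoint from these. Each such term has expectation $\|G_i(\phi)\|^2$ in $\phi^{\otimes M}$, for $\phi\in\Sigma$. Therefore $\sum_iV_{i,M}^*V_{i,M}=\widehat Q_M+O(1/M)$ in operator norm. This proves \eqref{cstar}. In particular, the scalar polynomials of charge zero on $L^2$ complete under $[\cdot]_*$ to a commutative $C^*$-algebra.

Next we remove the unbounded factors $S\phi$. Take a diffeomorphism $h:(K,\infty)\to(K,K+1)$ with $h(r)\le r$. The induced radial change of frequency variables defines an isometry $J$ of $L^2$ such that
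\[
\Pi_KJ=\Pi_K,\qquad SJ\text{ is bounded on }L^2,\qquad \|SJf\|_{L^2}\le\|Sf\|_{L^2} .
\]
Put $\kappa=R^{-2}\|SJ\phi\|_{L^2}^2$, so that $[\kappa]_0\le1$.

Fix any representation \eqref{rep} of $Q$. Since $Q=Q\circ J$, we may replace $\phi$ by $J\phi$ in it. Take $L\ge\max j_i$, and let $f=(1+\kappa^{2L})^{-1}$ in the $C^*$-algebra. If $\Psi$ has $j\le L$ factors $S\phi$, then \eqref{cstar} and the functional calculus give
\[
[f\,\Psi\circ J]_*^2\le R^{2j}[f^2\kappa^j]_*\le R^{2j}.
\]
Thus $[fG_1]_*^2\le[f^2Q]_*\le\sum\|A_i\|R^{j_i}$. Finally,
\[
[G_1]_0\le[1+\kappa^{2L}]_0\,[fG_1]_*\le2[fG_1]_* .
\]
Each step involving $f$ is justified by approximating $f$ by polynomials in $[\cdot]_*$. Taking the infimum over representations proves the lemma.
\end{proof}

For focusing interactions, we need \eqref{H} in the form of a sum of squares.

\begin{lemma}\label{foc}
Assume \eqref{H} and $\mu<0$. There are $\theta<1$ and $C$ such that, for every $\delta>0$,
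\[
\tfrac\mu{q+1}\|\phi^{q+1}\|_{L^2}^2=\|G(\phi)\|^2-\|A\phi\|^2-\|B\phi\|^2-1+Z(\phi)
\]
modulo a polynomial multiple of $1-\|\phi\|_{L^2}^2$. Here $G$ is a vector valued monomial on $L^2$. The operator $A$ has norm at most $\sqrt\theta$ on $H^1$, and $B$ has norm at most $C$ on $L^2$. The error $Z$ is a monomial of bidegree $(q+1,q+1)$ on $H^1$ with $\|\wt Z\|\le\delta$.
\end{lemma}

\begin{proof}
Choose a smooth $0\le\chi\le1$, supported in a cube of large side $\ell$, such that $\int|\nabla\chi|^2\le\int\chi^2$ and $\theta:=\theta_0\int\chi^2/\int\chi^{p+2}<1$. With $\chi_a=\chi(\cdot-a)$, put
\[
w_a(\phi)=w(\Pi_K\chi_a\phi),\qquad W=\Big(\int\chi^{p+2}\Big)^{-1}\int_{\R^d}w_a\,da .
\]
The quadratic terms of $W$ have the form $\|A\phi\|^2+\|B\phi\|^2$, with the stated bounds.

Without $\Pi_K$, the remaining term would equal $\frac\mu{q+1}\|\phi^{q+1}\|_{L^2}^2$. The map $\phi\mapsto(\chi_a\phi)_a$ is bounded from $H^1$ to $L^2(da;H^1)$, and $1-\Pi_K:H^1\to H^s$ has norm $O(K^{s-1})$. By telescoping and \eqref{sob}, the error has a kernel of norm $O(K^{s-1})$. Fix $K$ so that this is at most $\delta$.

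The polynomial $w_a$ has compact kernels on $L^2$ and is nonnegative on the unit ball. The weak de Finetti theorem gives $(\widehat{w_a})_M\ge-\delta_M$, where $\delta_M\to0$. By translation invariance, $\delta_M$ is independent of $a$.

Let $n_a$ count the particles in the cube containing the support of $\chi_a$. It commutes with $(\widehat{w_a})_M$. Dropping the quadratic terms gives $(\widehat{w_a})_M\ge-C_K(n_a/M)^2$. Together, the two bounds imply
\[
(\widehat{w_a})_M\ge-(C_K\delta_M)^{1/2}\,n_a/M .
\]
Since $\int n_a\,da=\ell^dM$, we have $1+\widehat W_M\ge0$ for large $M$. Take $G(\phi)=(1+\widehat W_M)^{1/2}\phi^{\otimes M}$. Then $\|G\|^2$ is the homogenization of $1+W$, which proves the claim.
\end{proof}

\subsection{The a priori bound}

\begin{lemma}\label{apriori}
Assume \eqref{H}. Let $u=e^{it\Delta}\phi+r$, where $r\in\cA_\e$ is $H^1$-valued and tame of charge one. Suppose that $\|u\|_{L^2}^2=1$ and $\cE\circ u=\cE$ in $\cA_\e$. Then $[u]_0\le\rho_0$ with values in $H^1$, where $\rho_0$ depends only on $R,d,p,\mu$.
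\end{lemma}

\begin{proof}
The element $u$ is tame with values in $H^s$. By \eqref{sob}, $u^{q+1}$ is tame with values in $L^2$. The energy identity reads
\begin{equation}\label{en}
\|r\|_{H^1}^2+\tfrac\mu{q+1}\|u^{q+1}\|_{L^2}^2
=\tfrac\mu{q+1}\|\phi^{q+1}\|_{L^2}^2-2{\rm Re}\la r,e^{it\Delta}\phi\ra_{H^1}.
\end{equation}
The right side has $[\cdot]_0$ seminorm at most $C_R(1+[r]_0)$. If $\mu>0$, Lemma \ref{sos} gives $[r]_0^2\le4C_R(1+[r]_0)$.

If $\mu<0$, substitute $u$ into Lemma \ref{foc} and insert the result in \eqref{en}. Lemma \ref{sos} and $\|u\|_{L^2}^2=1$ give $[Bu]_0\le2C$. Expanding $\|Au\|^2$, we obtain
\[
\big[\,\|(1-A^*A)^{1/2}r\|_{H^1}^2+\|G\circ u\|^2\,\big]_0\le C_R'(1+[r]_0)+\delta[u]_0^{p+2}.
\]
Apply Lemma \ref{sos} and let $\delta\to0$. This gives $(1-\theta)[r]_0^2\le4C_R'(1+[r]_0)$.

In both cases $[r]_0$ is bounded, and $[u]_0\le R+[r]_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gwp}]
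Let $\rho=\rho_0+2$ and $\tau=T(\rho,1)$. We show by induction on $j$ that the solution exists on $[0,j\tau]$, and that
\begin{equation}\label{ind}
\la Q\ra_{\Gamma(j\tau)}=\la Q\circ u_j\ra_{\Gamma_0}
\end{equation}
for all monomials $Q$ of bidegree $(k,k)$. Here $u_j=e^{ij\tau\Delta}\phi+r_j$ satisfies the hypotheses of Lemma \ref{apriori} for some $\e>0$. We start with $r_0=0$.

Given $u_j$, Lemma \ref{apriori} allows us to decrease $\e$ until $[u_j]_\e\le\rho-1$. By \eqref{cont} and \eqref{ind},
\[
\|\gamma^{(k)}(j\tau)\|_{\frh^1}\le C_\e(\rho-1)^{2k}.
\]
Thus $\Gamma(j\tau)\in\frH^1_{\rho^{-2}}$. The proof of Theorem \ref{lwp} extends the solution by time $\tau$, continuously in $\frH^1_\xi$ with $\xi=(\rho+2)^{-2}$.

Put $u_{j+1}=\Phi_\tau\circ u_j$. Then \eqref{push} gives \eqref{ind} for $j+1$, and the mass and energy identities persist. Moreover,
\[
r_{j+1}=e^{i\tau\Delta}r_j+\cR_\tau\circ u_j .
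\]
This is tame with values in $H^1$, because $u_j$ is tame with values in $H^s$ and $\cR_\tau$ is an $H^1$-valued series on $H^s$. The induction is complete. Although $\e$ decreases with $j$, the step $\tau$ does not. Negative times are treated in the same way.
\end{proof}

\section{Negative parts and blowup}

\subsection{Bounded negative parts}

\begin{proof}[Proof of Theorem \ref{iff} for bounded $(a_k)$]
Let $\Gamma_0\in\frH^1_\xi$. The positive and negative parts of $\gamma_0^{(M)}$ have bounded traces. Apply the weak de Finetti theorem to both, along a subsequence $M\to\infty$. By admissibility, $\Gamma_0=\int\Gamma_\phi\,d\nu$ for a finite, phase invariant, signed measure $\nu$ on the unit ball of $L^2$.

Let $(e_i)$ be an orthonormal basis of Schwartz functions. Put $z_i=\la Se_i,\phi\ra$ and $\kappa_L=\sum_{i\le L}|z_i|^2$. For a polynomial $Q$ in finitely many $z_i,\bar z_i$, and $k\ge1$,
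\[
\Big|\int Q\kappa_L^k\,d\nu\Big|=|\la Q\kappa_L^k\ra_{\Gamma_0}|\le C_Q\xi^{-k}.
\]
The image of $Q\nu$ under $\kappa_L$ is compactly supported. By this bound, its Fourier transform has exponential type at most $1/\xi$. By the Paley-Wiener theorem, $\int_{\kappa_L>1/\xi}Q\,d\nu=0$.

Such $Q$ are dense among the weakly continuous functions on the ball. Hence $|\nu|(\kappa_L>1/\xi)=0$ for all $L$. It follows that $\|\phi\|_{H^1}^2\le1/\xi$ for $|\nu|$-almost every $\phi$. By \eqref{H}, these $\phi$ have global NLS solutions with a common $H^1$ bound. So $\int\Gamma_{\Phi_t\phi}\,d\nu$ is the required solution.
\end{proof}

\subsection{Compactness and uniform boundedness}

\begin{lemma}\label{baire}
{\rm(a)} Let $\Gamma_l$ be solutions on $[0,T]$ with $\sup_t\|\Gamma_l(t)\|_{\frH^1_\xi}\le C$. Then a subsequence converges, componentwise weak-$*$ for every $t$, to a solution with the same bound.

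{\rm(b)} Let $\cD$ be a Banach space continuously embedded in some $\frH^1_\xi$. If all data in $\cD$ have solutions on $[0,T]$, then $\sup_t\|\Gamma(t)\|_{\frH^1_{\xi_1}}\le C\|\Gamma_0\|_\cD$ for some $\xi_1,C>0$.
\end{lemma}

\begin{proof}
(a) The components are uniformly Lipschitz in $\frh^{-1}$. The Arzel\`a-Ascoli theorem gives a convergent subsequence.

To pass to the limit in \eqref{weak}, take $Q=|\la f,\phi\ra|^{2k}$, with $f$ of bounded frequency support. It suffices to check that $\cL_0Q$ and $\cL_1Q$ have compact kernels. This is clear for $\cL_0Q$. For $\cL_1Q$, it follows from the compactness of $\Psi\mapsto D(f\otimes\Psi)$ on $(H^1)^{\otimes q}$. By \eqref{sob}, this map is the norm limit of the Hilbert-Schmidt maps $\Psi\mapsto D(f\otimes\Pi_K^{\otimes q}\Psi)$.

(b) The sets $\{\Gamma_0\in\cD:\sup_t\|\Gamma(t)\|_{\frH^1_{1/j}}\le j\}$ are convex and symmetric, and they cover $\cD$. They are closed by (a). By Baire's theorem, one of them contains a ball about the origin.
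\end{proof}

\subsection{A family of data with no uniform bound}
The kernels $\prod_{j\le k}u(t,x_j)v(t,x_j')$ solve \eqref{gp} whenever $u,v\in C_tH^1$ satisfy
\[
i\partial_tu+\Delta u=\mu(uv)^qu,\qquad -i\partial_tv+\Delta v=\mu(uv)^qv .
\]
This system has blowup solutions with $\|u(0)\|_{L^2}^2=\|v(0)\|_{L^2}^2=:m$, as follows.

If $p\ge\frac4d$, take $v=\omega\bar u$, where $\mu\omega^q=-|\mu|$. Then $u$ solves the focusing NLS. It blows up if its energy is negative and its variance is finite \cite{gl}. By scaling, $m$ can be arbitrarily small when $p>\frac4d$. When $p=\frac4d$, any $m>|\mu|^{-d/2}\|\varphi_*\|_{L^2}^2$ is possible.

If $(d,p)=(1,2)$, we use the singular soliton of Ablowitz and Musslimani \cite{am}:
\[
u=\frac{ce^{\lambda x+i\lambda^2t}}{1+e^{3\lambda x-3i\lambda^2t}},\qquad
v=\frac{ce^{2\lambda x-4i\lambda^2t}}{1+e^{3\lambda x-3i\lambda^2t}},\qquad \mu c^2=-18\lambda^2,\quad\lambda>0 .
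\]
Direct substitution shows that this is a solution. Its $L^2$ norms diverge as $t\uparrow\pi/(3\lambda^2)$, and $m=C\lambda/|\mu|$ can be arbitrarily small.

Fix such a solution, and let $T$ exceed its blowup time. Put $\phi=u(0)$ and $\psi=\overline{v(0)}$. Choose an orthonormal sequence $\chi_l\in\Pi_1L^2$, orthogonal to $\phi$ and $\psi$, and a number $\alpha$ with $\alpha^2=1-\la\psi,\phi\ra$. Define
\[
\phi_l=\phi+\alpha\chi_l,\qquad \psi_l=\psi+\bar\alpha\chi_l,\qquad
\Gamma^l=(|\phi_l\ra\la\psi_l|^{\otimes k})_k .
\]
Then $\la\psi_l,\phi_l\ra=1$, so $\Gamma^l$ is admissible. Also $\|\phi_l\|_{L^2}\|\psi_l\|_{L^2}\le1+2m$, and $\phi_l,\psi_l$ converge weakly in $H^1$ to $\phi,\psi$. By Lemma \ref{baire}(a) and uniqueness,
\begin{equation}\label{nobound}
\text{the $\Gamma^l$ cannot all have solutions on $[0,T]$ with a common bound in one $\frH^1_{\xi_1}$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
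Choose $m$ with $1+2m\le e^\e$. Let $\cD$ be the Banach space of admissible sequences with finite norm
\[
\sup_{n\le k}e^{-\e k}R^{-n}\tr|S^{(n,1)}\gamma^{(k)}|.
\]
For large $R$, the $\Gamma^l$ are bounded in $\cD$. By \eqref{nobound} and Lemma \ref{baire}(b), some $\Gamma\in\cD$ has no solution on $[0,T]$. By linearity, we may take $\Gamma$ hermitian.

The datum $\Gamma_{\chi_1}$ has a global solution by \eqref{H}. Hence, for $\delta>0$, the normalized datum
\begin{equation}\label{norm}
\Gamma_0=(1-\delta\,\tr\gamma^{(1)})\Gamma_{\chi_1}+\delta\Gamma
\end{equation}
has no solution on $[0,T]$. For small $\delta$, it satisfies \eqref{star} with $a_k=e^{\e k}$.
\end{proof}

\subsection{Unbounded negative parts}

\begin{proof}[Proof of Theorem \ref{iff} for unbounded $(a_k)$]
We first approximate $\Gamma^l$ by linear combinations of positive states. For $z\in\C$, let
\[
g_z=\tfrac{1-iz}2\phi_l+\tfrac{1+iz}2\psi_l,\qquad
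\pi_l(z)=\frac{|g_z\ra\la g_{\bar z}|}{\la g_{\bar z},g_z\ra}.
\]
The denominator is a polynomial in $z$ that is independent of $l$ and equals $1$ at $z=i$. Choose a bounded connected open set $U$ that contains $i$ and a real interval, and whose closure avoids the zeros of this polynomial. Fix $\xi<\frac14$ such that $8\xi\|\pi_l(z)\|_{\frh^1}\le1$ for all $l$ and all $z\in U$.

The map $z\mapsto(\pi_l(z)^{\otimes k})_k$ is holomorphic from $U$ to $\frH^1_{4\xi}$. It equals $\Gamma^l$ at $z=i$. At real points, it equals $\Gamma_f$ for some $f\in\Sigma$ with $8\xi\|f\|_{H^1}^2\le1$. By the identity theorem and the Hahn-Banach theorem, $\Gamma^l$ lies in the closed span of such $\Gamma_f$ in $\frH^1_{4\xi}$.

Let $\cD$ be the Banach space of admissible sequences with finite norm
\[
\|\Gamma\|_{\frH^1_\xi}+\sup_ka_k^{-1}\tr|\gamma^{(k)}| .
\]
Suppose that all data in $\cD$ have solutions on $[0,T]$, and let $\xi_1$ be given by Lemma \ref{baire}(b). We will show that the second term of this norm can be removed from the resulting estimate.

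Let $\Gamma=\sum c_i\Gamma_{f_i}$ be a finite combination of the states above. Put
\[
J_\lambda f=e^{i\sin(\lambda x_1)/\lambda}f,\qquad
\Theta_\lambda=\sum c_i(\Gamma_{J_\lambda f_i}-\Gamma_{f_i}),
\]
where $x_1$ is the first coordinate in $\R^d$. The operator $J_\lambda$ is unitary on $L^2$, with $\|J_\lambda-1\|\le1/\lambda$. Its norm on $H^1$ is at most $2$. Since $a_k\to\infty$,
\[
\|\Theta_\lambda\|_\cD\le2\|\Gamma\|_{\frH^1_{4\xi}}+2\sum|c_i|\sup_k\frac{\min(1,k/\lambda)}{a_k}
=2\|\Gamma\|_{\frH^1_{4\xi}}+o(1)
\]
as $\lambda\to\infty$.

For $f\in\Sigma$, the Riemann-Lebesgue lemma gives $\cE(J_\lambda f)\to\cE(f)+\frac12$. Moreover, $J_\lambda f\to f$ in $H^s$. By \eqref{H} and iteration of Proposition \ref{flow}, $\Phi_t(J_\lambda f)$ converges weakly in $H^1$ to $\Phi_tf$.

Let $Q$ have bidegree $(k,k)$ and a compact kernel of norm at most one. By conservation of $\cE$,
\[
\la\cE Q\ra_{\Theta_\lambda(t)}\longrightarrow\tfrac12\la Q\ra_{\Gamma(t)} .
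\]
The left side is at most $C\xi_1^{-k}\|\Theta_\lambda\|_\cD$ in modulus. Taking the supremum over $Q$ and summing over $k$, we get
\[
\sup_{t\in[0,T]}\|\Gamma(t)\|_{\frH^1_{\xi_1/2}}\le C\|\Gamma\|_{\frH^1_{4\xi}} .
\]
By density, the $\Gamma^l$ have solutions on $[0,T]$ obeying this bound. This contradicts \eqref{nobound}.

Hence some hermitian $\Gamma\in\cD$ has no solution on $[0,T]$. The same is true of the normalized datum \eqref{norm}. For small $\delta$, it satisfies $\tr(\gamma_0^{(k)})_-\le\delta\,\tr|\gamma^{(k)}|\le a_k$ for all $k$.
\end{proof}

\end{document}
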